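\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CONGEST}{\textsf{CONGEST}}

\begin{document}
\title{Algorithms for Optimally Coloring Hyperbolic Random Graphs\\ in a Constant Number of Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers distributed coloring of hyperbolic random graphs, a standard model of scale-free networks. The best known algorithm in the \CONGEST{} model is randomized, and it uses $\frac43\chi$ colors and $O((\log\log n)^2)$ rounds, where $n$ is the number of vertices and $\chi$ is the chromatic number.
We give a deterministic \CONGEST{} algorithm that uses exactly $\chi$ colors and $O(1)$ rounds.
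It succeeds with probability $1-2^{-n^{\Omega(1)}}$ over the choice of the graph, for every power-law parameter $\frac12<\alpha<1$, and it needs no geometric representation.
The algorithm gathers a small kernel of high-degree vertices at a single vertex, which colors the kernel by exhaustive search.
If all local computation must run in polynomial time, the same method uses $((4/3)^\alpha+o(1))\chi$ colors and $O(1)$ rounds.
\end{abstract}

\section{Introduction}
Many large networks are operated without a central authority, and each node can talk only to its neighbors.
Distributed algorithms for such networks are usually analyzed in the worst case.
However, real-world networks are far from arbitrary: their degrees often follow a power law, and their neighborhoods are highly clustered.
It is thus natural to ask how much faster distributed algorithms can be on a model with these features.

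The \emph{hyperbolic random graph} (HRG) of Krioukov et al.~\cite{krioukov} is such a model.
Its vertices are random points in a disk of the hyperbolic plane, and two vertices are adjacent if they are close.
It has a power-law degree distribution with exponent $2\alpha+1$ and a constant clustering coefficient~\cite{gugelmann}.
As usual, we consider the range $1/2<\alpha<1$.

Our subject is the coloring problem in the \CONGEST{} model, where each edge carries $O(\log n)$ bits per round.
An algorithm is measured by its number of colors and its number of rounds.
The classical target of $\Delta+1$ colors, for the maximum degree $\Delta$, is wasteful on HRGs.
Here $\Delta$ is about $n^{1/(2\alpha)}$, while the chromatic number $\chi$ is only $\Theta(n^{1-\alpha})$~\cite{baguley}.
The question is how close to $\chi$ one can get, and at what cost in rounds.

\subparagraph{Previous Work.}
In the sequential setting, Bl\"asius et al.~\cite{blasius} showed that the clique number $\omega$ of an HRG is $\Theta(n^{1-\alpha})$.
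Oh and Oh~\cite{oh} computed a maximum clique by removing vertices of small degree.
They showed that only $O(n^{1-\alpha})$ vertices remain, so that an expensive algorithm can be applied to this \emph{kernel}, even without coordinates.
Baguley et al.~\cite{baguley} bounded the degeneracy of an HRG and obtained a sequential coloring with $((4/3)^\alpha+o(1))\chi$ colors.

Distributed coloring of HRGs was first studied by Maus and Ruff~\cite{mausruff}.
Their algorithms are based on random color trials and finish in a constant number of rounds, but they use polynomially more than $\chi$ colors.
Very recently, Lakis, Lengler and Pittet~\cite{lakis} gave two randomized \CONGEST{} algorithms with efficient local computation.
One uses $\frac43\chi$ colors and $O((\log\log n)^2)$ rounds, and the other uses $O(\chi\log\log n)$ colors and $O(\log\log n)$ rounds.
Other symmetry-breaking problems on HRGs are studied in~\cite{symmetry}.
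To our knowledge, it has been open whether $O(\chi)$ colors can be achieved in a constant number of rounds, even with randomization.

\subparagraph{Our results.}
We show that there is no trade-off between colors and rounds.
We present a deterministic \CONGEST{} algorithm that colors an HRG with exactly $\chi$ colors in $O(1)$ rounds (Corollary~\ref{cor:optimal}).
It succeeds with probability $1-2^{-n^{\Omega(1)}}$ over the graph, even if an adversary chooses the identifiers after seeing the graph.

In this algorithm, one vertex spends exponential time to color a small subgraph optimally.
The model allows this, and all other local computation takes polynomial time.
If that step is replaced by a greedy coloring, we obtain $((4/3)^\alpha+o(1))\chi$ colors in $O(1)$ rounds with polynomial local computation (Corollary~\ref{cor:poly}).
Thus we improve on~\cite{lakis} in both measures also under that restriction.
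We also obtain a maximum clique in $O(1)$ rounds (Corollary~\ref{cor:clique}).
Our results are asymptotic, and the hidden constants are large.

We build on the key idea of Oh and Oh~\cite{oh}.
A vertex with few neighbors closer to the center cannot affect the optimum, and the other vertices form a small kernel that can be recognized from degrees.
The main difficulty in using this idea in \CONGEST{} is bandwidth.
The kernel has $\Omega(n^{2(1-\alpha)})$ edges, and we have to move all of them to one vertex in $O(1)$ rounds.
For this, we route messages through vertices \emph{outside} of the kernel, and we compress the adjacency lists using the hidden geometry.

Several ingredients come from earlier work.
Color trials with priority by degree were used on HRGs in~\cite{mausruff}, and reaching the center through neighbors of increasing degree is a standard argument~\cite{diameter}.
We fix random seeds block by block as in~\cite{censor}, and we color low-degree vertices as in~\cite{linial}.
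Power sums are used for set reconciliation and graph reconstruction in~\cite{minsky,becker}.
See also~\cite{montealegre} for graph reconstruction when all pairs of vertices can communicate.

\section{Preliminaries}
We write $N[v]$ for the closed neighborhood of a vertex $v$, and $G[S]$ for the subgraph induced by a set $S$.
Throughout the paper, we use the constants
\[
\eta=1-\alpha,\qquad \delta=\frac{\eta}{50},\qquad \eps=\frac{\eta\delta}{2}.
\]
Since $\eta<1/2$, we have $2\eps<\delta$ and $\eps<\eta/200$.
The asymptotic notation hides constants depending on $\alpha$ and on the constants $C$ and $c$ introduced below.
We assume that $n$ is sufficiently large.

\subsection{Hyperbolic Random Graphs}
Let $D$ be the disk of radius $R=2\ln n+C$ centered at the origin of the hyperbolic plane, where $C$ is a constant.
A graph from $\mathcal G_{n,\alpha,C}$ has $n$ independent random points of $D$ as vertices.
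The angular coordinate of a point is uniform, and its radial coordinate has density $\alpha\sinh(\alpha r)/(\cosh(\alpha R)-1)$.
Let $\mu$ denote this distribution.
Two vertices $u$ and $v$ are adjacent if $d(u,v)\le R$.
Their distance satisfies
\begin{equation}\label{eq:distance}
\cosh d(u,v)=\cosh(r_u-r_v)+2\sinh r_u\sinh r_v\,\sin^2\frac{\theta(u,v)}2,
\end{equation}
where $r_u$ and $r_v$ are their radial coordinates and $\theta(u,v)\in[0,\pi]$ is the angle between them.

We define the \emph{weight} of a point $v$ as $w_v=e^{(R-r_v)/2}$.
Let $\rho=e^{R/2}=\Theta(n)$, so that $1\le w_v\le\rho$.
Weights are used only in the analysis.

\subparagraph{Properties of HRGs.}
Estimates of the following kind are standard~\cite{gugelmann}. We prove them in the form that we need.

\begin{lemma}\label{lem:geometry}
Let $u,v\in D$.
\begin{enumerate}
\item[(a)] If $\theta(u,v)\le w_uw_v/\rho$, then $d(u,v)\le R$. If $d(u,v)\le R$, then $\theta(u,v)\le 5w_uw_v/\rho$.
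\item[(b)] We have $\mu(w\ge y)\le y^{-2\alpha}$ for all $y\ge1$, and $\mu(y\le w<2y)=\Omega(y^{-2\alpha})$ for $1\le y\le 2n^{1/(2\alpha)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g(t)=1-e^{-2t}$, so that $\sinh t=e^tg(t)/2$.

(a) Let $z=w_uw_v/\rho=e^{(R-r_u-r_v)/2}$ and $\theta=\theta(u,v)$.
If $r_u+r_v\le R$, then $d(u,v)\le R$ and $z\ge1$, and both claims hold.
So assume that $r_u+r_v>R$ and $t=r_u-r_v\ge0$.
By~\eqref{eq:distance}, we have $d(u,v)\le R$ if and only if
\[
\sin^2\frac\theta2\le\frac{\sinh\frac{R+t}2\sinh\frac{R-t}2}{\sinh r_u\sinh r_v}
=z^2\cdot\frac{g(\frac{R+t}2)}{g(r_u)}\cdot\frac{g(\frac{R-t}2)}{g(r_v)}.
\]
The first quotient on the right lies in $[\frac12,2]$ because both arguments are at least $R/2$.
The second lies in $[\frac12,1]$ because $r_v/2\le(R-t)/2\le r_v$, and $g$ is increasing and concave with $g(0)=0$.
Thus the right-hand side lies between $z^2/4$ and $2z^2$.
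Both claims follow from $\theta/\pi\le\sin(\theta/2)\le\theta/2$.

(b) For $1\le y\le\rho$ and $r=R-2\ln y$, we have
\[
\mu(w\ge y)=\frac{\cosh(\alpha r)-1}{\cosh(\alpha R)-1}=y^{-2\alpha}\left(\frac{g(\alpha r/2)}{g(\alpha R/2)}\right)^2 .
\]
The last factor is at most one, and it is $1-o(1)$ for $y\le4n^{1/(2\alpha)}$.
\end{proof}

In particular, two vertices are adjacent whenever the product of their weights is at least $\pi\rho$.

\begin{lemma}\label{lem:typical}
With probability $1-2^{-n^{\Omega(1)}}$, the following hold for all vertices $u,v$ and all $y\in[1,n^{1/(2\alpha)}]$.
\begin{enumerate}
\item[(a)] There are $O(ny^{-2\alpha}+n^\eps)$ vertices of weight at least $y$. If $ny^{-2\alpha}\ge n^\eps$, there are $\Omega(ny^{-2\alpha})$ such vertices.
\item[(b)] The vertex $v$ has $O(w_vy^{1-2\alpha}+n^\eps)$ neighbors of weight at least $y$.
\item[(c)] If $m=\min\{w_vy^{1-2\alpha},ny^{-2\alpha}\}$ is at least $n^\eps$, then $v$ has $\Omega(m)$ neighbors of weight in $[y,4y)$.
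\item[(d)] If $w_v\ge w_u$, then $N[u]\setminus N[v]$ contains $O(\theta(u,v)\,ny^{-2\alpha}+n^\eps)$ vertices of weight at least $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
By rounding $y$, it suffices to consider powers of two $y\le2n^{1/(2\alpha)}$, with $[y,2y)$ in place of $[y,4y)$.
Condition on the positions of $u$ and $v$.
Apart from these two vertices, each quantity is a binomial variable $X$.
If its mean is $M$, the Chernoff bounds~\cite{mitzenmacher} give $\mathbb P[X\ge6M+n^\eps]\le2^{-n^\eps}$ and $\mathbb P[X\le M/2]\le e^{-M/8}$.
There are $O(n^2\log n)$ events, so by the union bound it remains to estimate the means.

For (a), this is Lemma~\ref{lem:geometry}(b).
For (b), a point of weight $w$ is adjacent to $v$ with probability $O(w_vw/n)$.
Since $2\alpha>1$, Lemma~\ref{lem:geometry}(b) gives $\int_{w\ge y}w\,d\mu=O(y^{1-2\alpha})$.
For (c), a point of weight at least $y$ is adjacent to $v$ with probability at least $\min\{1,w_vy/(\pi\rho)\}$.

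For (d), let $u^*$ be the point with the radial coordinate of $u$ and the angular coordinate of $v$.
Then $v$ lies on the segment from the origin to $u^*$.
For any $z\in D$, the disk of radius $R$ centered at $z$ is convex and contains the origin.
So if it contains $u^*$, it contains $v$.
Hence every vertex of $N[u]\setminus N[v]$ is within distance $R$ of $u$ but not of $u^*$.
On a circle centered at the origin, the points within distance $R$ of $u$ form an arc, and the arc for $u^*$ is its rotation by $\theta(u,v)$.
The difference of the two arcs has angular measure at most $\theta(u,v)$.
Thus the mean is $O(\theta(u,v)\,ny^{-2\alpha})$.
\end{proof}

We call $G$ \emph{typical} if it satisfies Lemma~\ref{lem:typical}.
This does not depend on the identifiers.
By parts (b) and (c) with $y=1$, every vertex $v$ of a typical graph satisfies
\begin{equation}\label{eq:degree}
\deg(v)=\Theta(w_v)\qquad\text{whenever }\max\{\deg(v),w_v\}\ge n^{2\eps}.
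\end{equation}

\subsection{Tools for Distributed Algorithms}
In the \CONGEST{} model, the vertices compute in synchronous rounds.
In each round, a vertex may send one \emph{word} of $O(\log n)$ bits to each neighbor, and different neighbors may receive different words.
Each vertex $v$ has a distinct identifier $\id(v)\in\{1,\ldots,n^c\}$ for a constant $c$.
The vertices know $n$, $\alpha$ and $c$, but they know neither $C$ nor any coordinates.

We use the usual $k$-wise independent hash functions.
A \emph{seed} is a polynomial of degree less than $k$ over a field of size $2^{\Theta(\log n)}$.
For constant $k$, it has $O(\log n)$ bits.
For a uniformly random seed, its values at any $k$ distinct keys are independent and uniform.
By truncation, we can take the value at a key to be uniform in $\{1,\ldots,B\}$ for any power of two $B\le n^{O(1)}$.

\begin{theorem}[{\cite[Lemma 2.3]{bellare}}]\label{thm:tail}
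Let $k\ge4$ be even, and let $X$ be a sum of $k$-wise independent random variables in $[0,1]$ with $\mathbb E[X]=M$.
Then $\mathbb P[|X-M|\ge A]\le8\left((kM+k^2)/A^2\right)^{k/2}$ for every $A>0$.
\end{theorem}

In particular, if $k\ge6/\eps$ is an even constant and $M=\Omega(n^\eps)$, then $\mathbb P[X\le M/2]=O(n^{-3})$.
We also use syndrome decoding of Reed--Solomon codes in the following form.

\begin{theorem}[\cite{massey}]\label{thm:decode}
Let $a_1,\ldots,a_m$ be distinct nonzero elements of a prime field $\mathbb F_p$, and let $z\in\mathbb F_p^m$ have at most $t$ nonzero entries.
Given the $a_i$ and the sums $\sum_iz_ia_i^j$ for $0\le j<2t$, we can compute $z$ in polynomial time.
\end{theorem}

\section{Efficient Algorithm for Gathering the Kernel}\label{sec:gather}
In this section, we show that one vertex can learn the subgraph induced by all vertices of large degree in $O(1)$ rounds.
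We assume that $G$ is typical.

In the first round, every vertex sends its degree and identifier to its neighbors.
We say that $u$ is \emph{higher} than $v$ if $(\deg(u),\id(u))$ is lexicographically larger than $(\deg(v),\id(v))$.
The highest vertex of $G$ is the \emph{hub}.
Let
\[
K=\{v\mid\deg(v)\ge n^{1/2-\delta}\}\qquad\text{and}\qquad W=\{v\mid\deg(v)\ge n^{\delta}\}.
\]
We call $K$ the \emph{kernel}.
The larger set $W$ will be used for making global decisions.

\subsection{Bounding the Size of the Kernel}
Our kernel is slightly larger than the one in~\cite{oh}.
In return, it is found in one round, and every vertex outside of it has polynomially fewer than $\omega(G)$ higher neighbors.

\begin{lemma}\label{lem:kernel}
We have $\omega(G)=\Omega(n^\eta)$ and $|K|=O(n^{1.04\eta})$.
Every vertex outside of $K$ has $O(n^{\eta-4\eps})$ higher neighbors.
\end{lemma}
\begin{proof}
The vertices of weight at least $\sqrt\rho$ have radial coordinate at most $R/2$, so they form a clique.
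By Lemma~\ref{lem:typical}(a), there are $\Omega(n^\eta)$ of them.
By~\eqref{eq:degree}, every vertex of $K$ has weight $\Omega(n^{1/2-\delta})$.
Thus $|K|=O(n^{\eta+2\alpha\delta})=O(n^{1.04\eta})$, again by Lemma~\ref{lem:typical}(a).

The last claim is trivial for vertices outside of $W$.
Let $v\in W\setminus K$.
By~\eqref{eq:degree}, we have $w_v=O(n^{1/2-\delta})$, and every higher neighbor of $v$ has weight $\Omega(w_v)$.
By Lemma~\ref{lem:typical}(b), the number of such neighbors is
$O(w_v^{2\eta}+n^\eps)=O(n^{\eta-2\eta\delta})=O(n^{\eta-4\eps})$.
\end{proof}

\subsection{Choosing Seeds Deterministically}
Three steps of our algorithm use a hash function.
To find good seeds, we have to compute polynomially many sums over $W$ in parallel.
We do this along routes that lead to different vertices of very large degree.

Let $J=\lfloor n^\eps\rfloor$, and let $t_1,\ldots,t_J$ be the $J$ highest vertices of $G$, in this order.
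For $v\in W$ and $j\le J$, let $p_j(v)$ be the $j$th highest vertex of $N[v]$.
Also, let
\[
b_1=1-\frac1{2\alpha}+\delta .
\]
Since $1/2-b_1=\eta/(2\alpha)-\delta$, we have $\delta<b_1<1/2-2\delta$.

\begin{lemma}\label{lem:parents}
If $\deg(v)\ge n^{b_1}$, then $N[v]$ contains $t_1,\ldots,t_J$.
Moreover, each $p_j$ maps $W$ to $W$, and applying $p_j$ to any vertex of $W$ exactly $T=\lceil1/\eps\rceil+1$ times gives $t_j$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:typical}(a), there are $\Omega(n^{2\eps})$ vertices of weight at least $n^{(1-2\eps)/(2\alpha)}$.
By~\eqref{eq:degree}, each $t_j$ therefore has degree and weight $\Omega(n^{1/(2\alpha)-2\eps})$.
If $\deg(v)\ge n^{b_1}$, the product of the weights of $v$ and $t_j$ is $\Omega(n^{1+\delta-2\eps})$, which exceeds $\pi\rho$.
This proves the first claim.
It follows that $p_j(v)=t_j$ for every such $v$.
This includes $v=t_j$, whose degree exceeds $\sqrt n$.

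Now let $n^\delta\le\deg(v)<n^{b_1}$, and let $y=w_vn^\eps=O(n^{1/2+\eps})$. Then
\[
w_vy^{1-2\alpha}\ge w_v^{2\eta}n^{-\eps}=\Omega(n^{3\eps})
\qquad\text{and}\qquad
ny^{-2\alpha}=\Omega(n^{\eta-2\eps}).
\]
By Lemma~\ref{lem:typical}(c) and~\eqref{eq:degree}, the vertex $v$ has at least $J$ neighbors of degree $\Omega(n^\eps\deg(v))$.
Thus $\deg(p_j(v))\ge n^{\eps/2}\deg(v)$.
So the degree reaches $n^{b_1}$ within $\lceil1/\eps\rceil$ steps, and the next step gives $t_j$.
\end{proof}

By this lemma, the hub $t_1$ recognizes itself as the only $v\in W$ with $p_1(v)=v$.
Also, every other vertex of degree at least $n^{b_1}$ has the hub as its highest neighbor.

\begin{lemma}\label{lem:seed}
Suppose that each $v\in W$ can compute, in polynomial time, an integer $0\le f_v(\sigma)\le n$ for any given seed $\sigma$ of a fixed length $O(\log n)$.
Then in $O(1)$ rounds with polynomial local computation, all vertices of $W$ can agree on a seed for which $\sum_vf_v$ is at most its average over all seeds.
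\end{lemma}
\begin{proof}
We fix the seed in blocks of at most $\lfloor\log_2J\rfloor$ bits, so there are $O(1)$ phases.
In a phase, all vertices of $W$ know the prefix fixed so far, and there are at most $J$ choices for the next block.
Each $v\in W$ sets its $j$th \emph{counter} to the sum of $f_v(\sigma)$ over all seeds $\sigma$ extending the prefix by the $j$th choice.
This takes polynomial time, and any sum of these counters fits in a word.

In each of the next $T$ rounds, every $v\in W$ passes the content of its $j$th counter to $p_j(v)$, for all $j$ at once.
The new $j$th counter of a vertex is the sum of the values with index $j$ passed to it, possibly by itself.
Since $p_1(v),\ldots,p_J(v)$ are distinct, $v$ sends at most one word to each neighbor.
By Lemma~\ref{lem:parents}, after $T$ rounds $t_j$ holds the total for the $j$th choice, and it sends this total to the hub.

The hub picks a choice with minimum total and floods it for $T$ rounds.
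This reaches all of $W$ by Lemma~\ref{lem:parents}.
The average of $\sum_vf_v$ over the seeds extending the current prefix never increases, which proves the lemma.
\end{proof}

\subsection{Assigning Relays to the Kernel Vertices}
The edge between a kernel vertex and the hub carries only one word per round.
We now give each kernel vertex polynomially many private paths of length two to the hub.
For $\delta\le b\le1/2-2\delta$, let
\[
Y(b)=\{v\mid n^b\le\deg(v)\le n^{b+\eps}\}
\qquad\text{and}\qquad
\lambda(b)=\frac12-\delta-(2\alpha-1)b-\frac\eps2 .
\]
Note that $Y(b)\subseteq W\setminus K$ and $\lambda(b)>\eta-\delta-\eps/2>2\eps$.

\begin{lemma}\label{lem:band}
We have $|Y(b)|=O(n^{1-2\alpha b})$, and every $u\in K$ has $\Omega(n^{\lambda(b)})$ neighbors in $Y(b)$.
\end{lemma}
\begin{proof}
The first claim follows from~\eqref{eq:degree} and Lemma~\ref{lem:typical}(a).
For the second, let $y=n^{b+\eps/2}$.
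By~\eqref{eq:degree}, every vertex of weight in $[y,4y)$ belongs to $Y(b)$.
Since $w_u=\Omega(n^{1/2-\delta})$ and $n^{1/2-\delta}y\le n$, we have
\[
\min\{w_uy^{1-2\alpha},ny^{-2\alpha}\}=\Omega(n^{1/2-\delta}y^{1-2\alpha})=\Omega(n^{\lambda(b)}).
\]
Thus the claim follows from Lemma~\ref{lem:typical}(c).
\end{proof}

We call the vertices of $Y(b_1)$ \emph{relays}.
By Lemma~\ref{lem:parents}, every relay is adjacent to the hub.

\begin{lemma}\label{lem:relay}
In $O(1)$ rounds, every $u\in K$ can send $\lfloor n^{0.9\eta}\rfloor$ words to the hub, all at the same time.
\end{lemma}
\begin{proof}
Let $z$ be a relay with $d_z\ge1$ neighbors in $K$, and let $B_z$ be the smallest power of two with $B_z\ge d_z$.
The relay numbers these neighbors from $1$ to $d_z$, and sends each of them its number and $B_z$.
A seed gives $z$ a hash value in $\{1,\ldots,B_z\}$ at the key $\id(z)$.
We assign $z$ to the neighbor with this number, if there is one.

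By Lemma~\ref{lem:typical}(b) and~\eqref{eq:degree}, we have
\[
d_z=O\bigl(n^{b_1+\eps-(2\alpha-1)(1/2-\delta)}\bigr).
\]
Here the term $n^\eps$ is absorbed because $b_1>(2\alpha-1)/2$.
For a random seed, $z$ is assigned to a given kernel neighbor with probability at least $1/(2d_z)$.
By Lemma~\ref{lem:band}, the expected number of relays assigned to $u\in K$ is thus $\Omega(n^\beta)$, where
\begin{align*}
\beta&=\lambda(b_1)-b_1-\eps+(2\alpha-1)(1/2-\delta)\\
&=2\alpha(1/2-\delta-b_1)-3\eps/2\\
&=\eta-4\alpha\delta-3\eps/2\ \ge\ 0.91\eta .
\end{align*}

Let $f_u=1$ if fewer than $n^{0.9\eta}$ relays are assigned to $u$, and let $f_u=0$ otherwise.
Let $f_v=0$ for $v\notin K$.
The vertex $u$ can evaluate $f_u$ for every seed.
By Theorem~\ref{thm:tail}, the average of $\sum_uf_u$ is $O(n^{-2})$.
So Lemma~\ref{lem:seed} gives a seed for which this sum is zero.

Now each $u\in K$ sends one word to each of its relays, and the relay forwards the word to the hub together with $\id(u)$ and the position of the word.
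Since a relay is assigned to at most one vertex, this takes two rounds.
\end{proof}

\subsection{Compressing the Adjacency Lists}
An adjacency list in the kernel may be much longer than $n^{0.9\eta}$, so Lemma~\ref{lem:relay} is not enough by itself.
However, two kernel vertices with similar angles and similar degrees have almost the same neighbors.
We detect similar angles through a common neighbor of smaller degree.
Let $N_K[u]=N[u]\cap K$ and $s=\lceil n^{0.85\eta}\rceil$.

\begin{lemma}\label{lem:groups}
In $O(1)$ rounds, the hub can partition $K$ into $O(n^{0.49\eta})$ groups so that $N_K[u]$ and $N_K[v]$ differ in at most $2s$ vertices whenever $u$ and $v$ are in the same group.
\end{lemma}
\begin{proof}
Let $b_2=1/2-\eta/4$, and let $B$ be the largest power of two with $B\le n^{\lambda(b_2)-\eps}$.
A seed gives each vertex of $Y(b_2)$ a hash value in $\{1,\ldots,B\}$.
We call the vertex an \emph{anchor} if this value is one.

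We first find a seed with few anchors such that every kernel vertex is adjacent to one of them.
For $u\in K$, let $f_u=n$ if $u$ has no neighboring anchor.
For $z\in Y(b_2)$, let $f_z=1$ if $z$ is an anchor.
In all other cases, the value is zero.
By Lemma~\ref{lem:band}, each $u\in K$ has $\Omega(n^\eps)$ neighboring anchors in expectation.
By Theorem~\ref{thm:tail}, the average of $\sum_{u\in K}f_u$ is $O(1/n)$.
The expected number of anchors is
\[
O\bigl(n^{1-2\alpha b_2-\lambda(b_2)+\eps}\bigr)=O\bigl(n^{\eta/4+\delta+3\eps/2}\bigr)=o(n^{0.3\eta}).
\]
So Lemma~\ref{lem:seed} gives a seed with $\sum_vf_v\le n^{0.3\eta}<n$.
For this seed, there are at most $n^{0.3\eta}$ anchors, and every kernel vertex has a neighboring anchor.

Each $u\in K$ sends to the hub the identifier of one neighboring anchor and the number $\lfloor|N_K[u]|/s\rfloor$.
Vertices sending the same pair form a group.
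By Lemma~\ref{lem:kernel}, the number of groups is at most $n^{0.3\eta}(|K|/s+1)=O(n^{0.49\eta})$.

Let $u$ and $v$ be in the same group with $w_v\ge w_u$.
We claim that $|N_K[u]\setminus N_K[v]|=o(s)$.
This is trivial if $N_K[v]=K$.
Otherwise $v$ is not adjacent to some vertex of weight $\Omega(n^{1/2-\delta})$, and thus $w_u\le w_v=O(n^{1/2+\delta})$.
The common anchor $z$ has weight $O(n^{b_2+\eps})$.
By Lemma~\ref{lem:geometry}(a),
\[
\theta(u,v)\le\theta(u,z)+\theta(z,v)=O(n^{\delta+\eps-\eta/4}).
\]
We apply Lemma~\ref{lem:typical}(d) with $y=\Theta(n^{1/2-\delta})$ chosen below all weights in $K$. This gives
\[
|N_K[u]\setminus N_K[v]|=O\bigl(n^{\delta+\eps-\eta/4}\cdot n^{1.04\eta}+n^\eps\bigr)=O(n^{0.81\eta+\eps})=o(s),
\]
as claimed.
The size of the symmetric difference is $2|N_K[u]\setminus N_K[v]|+|N_K[v]|-|N_K[u]|$.
Since $|N_K[v]|-|N_K[u]|<s$, it is at most $2s$.
\end{proof}

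The hub now needs the full list of one vertex per group, and a short description of every other list.

\begin{theorem}\label{thm:gather}
If $G$ is typical, the hub can learn $G[K]$ deterministically in $O(1)$ rounds with polynomial local computation.
\end{theorem}
\begin{proof}
The hub knows the identifiers of all kernel vertices because $K\subseteq N[t_1]$.
It computes the groups of Lemma~\ref{lem:groups} and chooses one \emph{representative} in each group.
It notifies the representatives, and they notify their neighbors.

Let $p$ be the smallest prime larger than $n^c$.
Each $u\in K$ reports to the hub the identifiers of the representatives in $N_K[u]$, and the sums
\[
S_j(u)=\sum_{v\in N_K[u]}\id(v)^j \bmod p\qquad\text{for }0\le j<4s.
\]
A report consists of $O(n^{0.49\eta})+4s=o(n^{0.9\eta})$ words.
By Lemma~\ref{lem:relay}, all reports reach the hub in $O(1)$ rounds.

For a representative $r$, we have $u\in N_K[r]$ if and only if $r\in N_K[u]$.
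So the hub knows $N_K[r]$.
For another vertex $u$ in the group of $r$, consider the difference of the indicator vectors of $N_K[u]$ and $N_K[r]$.
It has at most $2s$ nonzero entries, and its power sums are $S_j(u)-S_j(r)$.
The hub recovers it by Theorem~\ref{thm:decode}, and thus it obtains $N_K[u]$.
\end{proof}

\section{Efficient Algorithm for the Coloring Problem}\label{sec:color}
In this section, we use Theorem~\ref{thm:gather} to color $G$.
The hub colors the kernel and sends every kernel vertex its color.
It remains to color the other vertices without new colors, although they do not know the chromatic number.
They use only the first $P$ colors, where $P$ is the largest power of two with $P\le n^{\eta-\eps}$.
If $G$ is typical, then $P\le\omega(G)$ by Lemma~\ref{lem:kernel}.

\begin{lemma}\label{lem:extend}
Let $G$ be typical.
Any proper coloring of $G[K]$ can be extended to $G$ with colors from $\{1,\ldots,P\}$, deterministically in $O(1)$ rounds with polynomial local computation.
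\end{lemma}
\begin{proof}
The kernel vertices send their colors to their neighbors.
We first color $W\setminus K$.
Let $k=\lceil1/\eps\rceil$.
Using a $2k$-wise independent hash function with the keys $(\id(v),i)$ for $i\le k$, a seed gives each $v\in W\setminus K$ a sequence of $k$ \emph{trials} in $\{1,\ldots,P\}$.
A trial of $v$ is \emph{blocked} if it equals the color of a neighbor in $K$, or a trial of a higher neighbor in $W\setminus K$.
Let $f_v=1$ if all trials of $v$ are blocked, and let $f_v=0$ otherwise.
Let $f_v=0$ for $v\in K$.
Since $v$ knows the degrees and identifiers of its neighbors, it can evaluate $f_v$ for every seed.

By Lemma~\ref{lem:kernel}, each trial of $v$ has $O(n^{\eta-4\eps})$ possible blockers, each of which is a fixed color or a trial of another vertex.
Choose one blocker for each of the $k$ trials.
This involves at most $2k$ keys, and the keys of $v$ differ from those of the blockers.
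Hence the probability that every trial equals its chosen blocker is at most $P^{-k}$.
By the union bound,
\[
\mathbb P[f_v=1]\le\bigl(O(n^{\eta-4\eps})/P\bigr)^k=O(n^{-3\eps k})=O(n^{-3}).
\]
So Lemma~\ref{lem:seed} gives a seed for which every $v\in W\setminus K$ has an unblocked trial.
Each such vertex takes its first unblocked trial as its color.
The coloring of $G[W]$ is proper, because the lower end of an edge avoids all colors that the higher end can take.

Next, the vertices of $W$ send their colors to their neighbors.
We color the remaining vertices by the method of Linial~\cite{linial}.
Let $\ell=\lceil c/\delta\rceil$, and let $q$ be the smallest prime larger than $\ell n^\delta$.
Since $q^2=O(n^{2\delta})$ is less than $P$, we can identify $\mathbb F_q^2$ with a subset of $\{1,\ldots,P\}$.
Since $q^\ell>n^c$, the digits of $\id(v)$ in base $q$ define distinct polynomials $g_v$ of degree less than $\ell$ over $\mathbb F_q$.
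Let $L_v=\{(x,g_v(x))\mid x\in\mathbb F_q\}$.

Each $v\notin W$ takes a color of $L_v$ that is not the color of a neighbor in $W$ and does not belong to $L_u$ for a neighbor $u\notin W$.
Every neighbor excludes at most $\ell$ elements of $L_v$, and $\ell\deg(v)<q=|L_v|$.
So such a color exists, and the resulting coloring is proper.
\end{proof}

Putting together Lemma~\ref{lem:typical}, Theorem~\ref{thm:gather} and Lemma~\ref{lem:extend} gives the main theorem.

\begin{theorem}\label{thm:main}
Let $\frac12<\alpha<1$, and let $\mathcal A$ be any deterministic sequential coloring algorithm.
There is a deterministic \CONGEST{} algorithm with $O(1)$ rounds such that a graph $G$ from $\mathcal G_{n,\alpha,C}$ satisfies the following with probability $1-2^{-n^{\Omega(1)}}$.
For every assignment of identifiers, the algorithm properly colors $G$ with at most as many colors as $\mathcal A$ uses on $G[K]$.
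All local computation takes polynomial time, except for one call to $\mathcal A$ on $O(n^{1.04(1-\alpha)})$ vertices.
\end{theorem}
\begin{proof}
Assume that $G$ is typical.
The hub learns $G[K]$, runs $\mathcal A$, and numbers the colors used as $1,\ldots,m$.
It sends each kernel vertex its color, and we extend this coloring by Lemma~\ref{lem:extend}.

It remains to check that $m\ge P$.
The lowest vertex of a maximum clique has $\omega(G)-1=\Omega(n^\eta)$ higher neighbors.
By Lemma~\ref{lem:kernel}, it belongs to $K$, and hence so does the whole clique.
Thus $m\ge\omega(G)\ge P$.
\end{proof}

If $\mathcal A$ is an exact algorithm, it uses $\chi(G[K])\le\chi(G)$ colors. This gives an optimal coloring.

\begin{corollary}\label{cor:optimal}
For $\frac12<\alpha<1$, a deterministic \CONGEST{} algorithm colors a graph $G$ from $\mathcal G_{n,\alpha,C}$ with exactly $\chi(G)$ colors in $O(1)$ rounds, with probability $1-2^{-n^{\Omega(1)}}$.
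\end{corollary}

\subparagraph{Algorithms with polynomial local computation.}
Let $\kappa(G)$ be the degeneracy of $G$.
The smallest-last algorithm~\cite{matula} colors any subgraph of $G$ with at most $\kappa(G)+1$ colors in linear time.
Baguley et al.~\cite{baguley} proved that, with probability $1-n^{-\omega(1)}$, the degeneracy is at most $(4/3)^\alpha+o(1)$ times the number of vertices with radial coordinate at most $R/2$.
These vertices form a clique, so their number is at most $\chi(G)$.
Taking the smallest-last algorithm as $\mathcal A$ gives the following.

\begin{corollary}\label{cor:poly}
For $\frac12<\alpha<1$, a deterministic \CONGEST{} algorithm with polynomial local computation colors a graph $G$ from $\mathcal G_{n,\alpha,C}$ with at most $\kappa(G)+1\le((4/3)^\alpha+o(1))\chi(G)$ colors in $O(1)$ rounds, with probability $1-n^{-\omega(1)}$.
\end{corollary}

We saw in the proof of Theorem~\ref{thm:main} that every maximum clique lies in $K$.
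Oh and Oh~\cite{oh} showed that the algorithm of Raghavan and Spinrad~\cite{raghavan} finds a maximum clique of any hyperbolic unit disk graph in polynomial time without coordinates.
The hub can apply it to $G[K]$ and notify the vertices of the clique.

\begin{corollary}\label{cor:clique}
For $\frac12<\alpha<1$, a deterministic \CONGEST{} algorithm with polynomial local computation finds a maximum clique of a graph from $\mathcal G_{n,\alpha,C}$ in $O(1)$ rounds, with probability $1-2^{-n^{\Omega(1)}}$.
\end{corollary}

\section{Conclusion}
We showed that a hyperbolic random graph can be colored optimally and deterministically in a constant number of \CONGEST{} rounds.
The kernel determines the chromatic number, and it can be gathered at one vertex with polynomial local computation.
Thus any sequential algorithm for coloring the kernel yields a constant-round algorithm with the same number of colors.

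Two questions remain.
First, our number of rounds grows as $\alpha$ approaches one, and our seed searches take polynomial time of large degree.
It would be interesting to find a version with small constants that can be tested on real networks.
Second, our compression relies on the fact that the positions determine the edges.
We do not know whether an optimal coloring is possible in $O(1)$ rounds in the model with positive temperature, where each edge is present with a probability depending on the distance.

\begin{thebibliography}{99}
\bibitem{baguley}
Samuel Baguley, Yannic Maus, Janosch Ruff, and George Skretas.
Hyperbolic random graphs: Clique number and degeneracy with implications for colouring.
In \emph{STACS}, 2025. arXiv:2410.11549.

\bibitem{becker}
Florent Becker, Mart\'in Matamala, Nicolas Nisse, Ivan Rapaport, Karol Suchan, and Ioan Todinca.
Adding a referee to an interconnection network: What can(not) be computed in one round.
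In \emph{IPDPS}, 2011.

\bibitem{bellare}
Mihir Bellare and John Rompel.
Randomness-efficient oblivious sampling.
In \emph{FOCS}, pages 276--287, 1994.

\bibitem{blasius}
Thomas Bl\"asius, Tobias Friedrich, and Anton Krohmer.
Cliques in hyperbolic random graphs.
\emph{Algorithmica}, 80(8):2324--2344, 2018.

\bibitem{censor}
Keren Censor-Hillel, Merav Parter, and Gregory Schwartzman.
Derandomizing local distributed algorithms under bandwidth restrictions.
\emph{Distributed Computing}, 33:349--366, 2020.

\bibitem{diameter}
Tobias Friedrich and Anton Krohmer.
On the diameter of hyperbolic random graphs.
\emph{SIAM Journal on Discrete Mathematics}, 32(2):1314--1334, 2018.

\bibitem{gugelmann}
Luca Gugelmann, Konstantinos Panagiotou, and Ueli Peter.
Random hyperbolic graphs: Degree sequence and clustering.
In \emph{ICALP}, pages 573--585, 2012.

\bibitem{krioukov}
Dmitri Krioukov, Fragkiskos Papadopoulos, Maksim Kitsak, Amin Vahdat, and Mari\'an Bogu\~n\'a.
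Hyperbolic geometry of complex networks.
\emph{Physical Review E}, 82:036106, 2010.

\bibitem{lakis}
Kostas Lakis, Johannes Lengler, and Adeline Pittet.
Distributed colouring with $4/3\chi$ colours for hyperbolic random graphs.
arXiv:2607.20360, 2026.

\bibitem{linial}
Nathan Linial.
Locality in distributed graph algorithms.
\emph{SIAM Journal on Computing}, 21(1):193--201, 1992.

\bibitem{massey}
James L. Massey.
Shift-register synthesis and BCH decoding.
\emph{IEEE Transactions on Information Theory}, 15(1):122--127, 1969.

\bibitem{matula}
David W. Matula and Leland L. Beck.
Smallest-last ordering and clustering and graph coloring algorithms.
\emph{Journal of the ACM}, 30(3):417--427, 1983.

\bibitem{mausruff}
Yannic Maus and Janosch Ruff.
On distributed colouring of hyperbolic random graphs.
arXiv preprint, 2025.

\bibitem{symmetry}
Yannic Maus, Janosch Ruff, Sonia Simons, and George Skretas.
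Distributed symmetry breaking on hyperbolic random graphs.
arXiv:2607.09170, 2026.

\bibitem{minsky}
Yaron Minsky, Ari Trachtenberg, and Richard Zippel.
Set reconciliation with nearly optimal communication complexity.
\emph{IEEE Transactions on Information Theory}, 49(9):2213--2218, 2003.

\bibitem{mitzenmacher}
Michael Mitzenmacher and Eli Upfal.
\emph{Probability and Computing}.
Cambridge University Press, 2005.

\bibitem{montealegre}
Pedro Montealegre, Sebastian Perez-Salazar, Ivan Rapaport, and Ioan Todinca.
Graph reconstruction in the congested clique.
\emph{Journal of Computer and System Sciences}, 113:1--17, 2020.

\bibitem{oh}
Eunjin Oh and Seunghyeok Oh.
Algorithms for computing maximum cliques in hyperbolic random graphs.
arXiv:2306.16775, 2023.

\bibitem{raghavan}
Vijay Raghavan and Jeremy Spinrad.
Robust algorithms for restricted domains.
\emph{Journal of Algorithms}, 48(1):160--172, 2003.
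\end{thebibliography}

\end{document}
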